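\documentclass[11pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ex}{ex}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Counting $H$-copies in graphs with a forbidden tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Ex(n,H,T)$ denote the largest number of copies of $H$ in an $n$-vertex
graph with no copy of $T$. Letzter proved that if $T$ is a tree not contained in
$H$, then $\Ex(n,H,T)=\Theta(n^r)$ for an explicit integer $r=r(H,T)$. We give a
short, self-contained proof of this theorem, based on greedy deletion. It also
shows that the constant in the upper bound is $O_H(|T|^{|H|-r})$.
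\end{abstract}

\section{Introduction} \label{sec:intro}

The \emph{generalised Tur\'an number} $\Ex(n,H,F)$ is the largest number of
copies of a graph $H$ that an $n$-vertex graph can contain without containing
$F$ as a subgraph. Taking $H=K_2$ recovers the usual Tur\'an number of $F$. The
case of two cliques goes back to Zykov \cite{zykov} and Erd\H{o}s \cite{erdos},
and the systematic study of this function began with the work of Alon and
Shikhelman \cite{alon-shikhelman}; see \cite{gerbner-palmer} for a survey.

In several sparse settings the order of magnitude is an integer power of $n$.
Alon and Shikhelman \cite{alon-shikhelman} proved this when $H$ and $F$ are both
trees, and English and Spiro \cite{english-spiro-helly} extended their result,
for a tree $H$, to all forbidden families that include a forest. Liu \cite{liu}
obtained integer exponents for every $H$ when the host graph ranges over a
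hereditary class of bounded expansion. Forbidding a tree need not give such a
class: subdividing every edge of a clique yields a graph that avoids all trees
with two adjacent vertices of degree at least three.

The case of an arbitrary graph $H$ and a forbidden tree $T$ was raised in
\cite{alon-shikhelman} and settled by Letzter \cite{letzter}. If $H$ contains
$T$ then $\Ex(n,H,T)=0$, so this case is excluded throughout.

\begin{thm}[Letzter \cite{letzter}] \label{thm:main}
For every tree $T$ and every $T$-free graph $H$, there is an integer $r$ with
$\Ex(n,H,T)=\Theta(n^r)$.
\end{thm}

Section~\ref{sec:proof} contains a simpler proof of this theorem, with the same
explicit exponent as in \cite{letzter}. In Section~\ref{sec:conc} we comment on
the constant that it gives.

\section{The proof} \label{sec:proof}

Fix a tree $T$ and a non-empty $T$-free graph $H$, and write $h=|H|$ and $t=|T|$
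for their numbers of vertices; note that $t\ge2$. The exponent is described by
two definitions from \cite{letzter}.

\begin{defn} \label{defn:blow-up}
For $U\subseteq V(H)$, the \emph{$(U,q)$-blow-up} of $H$ is the union of $q$
copies of $H$ that agree on $U$ and are otherwise disjoint. We call these $q$
copies its \emph{sheets}.
\end{defn}

\begin{defn} \label{defn:r}
Among all sets $U\subseteq V(H)$ whose $(U,t)$-blow-up is $T$-free, choose one
for which $H\setminus U$ has as many components as possible. This number of
components is denoted by $r(H,T)$.
\end{defn}

The set $U=\emptyset$ is always eligible, because $T$ is connected and $H$ is
$T$-free. Hence $1\le r(H,T)\le h$. We prove Theorem~\ref{thm:main} in the
following form.

\begin{thm} \label{thm:explicit}
Let $r=r(H,T)$. Then, for every $n\ge h$,
\[
  \lfloor n/h\rfloor^r \;\le\; \Ex(n,H,T) \;\le\; h^h\,(2^h h t)^{h-r}\, n^r .
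\]
\end{thm}

Letzter's proof of the upper bound regularises the host graph. Using a vertex
ordering and a hierarchy of constants, it builds a nested sequence of families
of $H$-copies with controlled degrees, and reads off a single set $U$ from these
degrees. We avoid this step altogether. For \emph{every} $U$ whose blow-up
contains $T$, we try to embed $T$ greedily. The attempt must get stuck, and we
record the obstructions as arcs of an auxiliary digraph of bounded out-degree.
Every copy under consideration then turns out to be reachable from $r$ of its
own vertices, and the bound follows.

The lower bound, the random partition, the use of degeneracy and of strong
components, and the idea of embedding $T$ one subtree at a time all come from
\cite{letzter}. Deleting sets until the remainder has an extension property is
familiar from the delta-system method \cite{furedi}; see also
\cite{english-spiro-rational}. Counting copies from the sources of an
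orientation of bounded out-degree is standard in algorithms (see e.g.\
\cite{bressan}), and adding arcs to such an orientation is reminiscent of the
augmentations in \cite{nesetril-ossona}. No result from these papers is needed
below.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For the lower bound, take $U$ as in Definition~\ref{defn:r} and consider the
$(U,\lfloor n/h\rfloor)$-blow-up, padded with isolated vertices to have order
$n$. It is $T$-free, since the edges of a copy of $T$ would be covered by fewer
than $t$ sheets. Choosing a sheet separately for each of the $r$ components of
$H\setminus U$ gives $\lfloor n/h\rfloor^r$ distinct copies of $H$.

For the upper bound, let $G$ be a $T$-free graph with $n$ vertices and $m$ copies
of $H$. Given a partition $\{V_v\}_{v\in V(H)}$ of $V(G)$, let $\HH$ be the family
of embeddings $f$ of $H$ in $G$ such that $f(v)\in V_v$ for all $v$. If the
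vertices of $G$ are assigned to parts independently and uniformly at random, each
copy of $H$ is the image of a member of $\HH$ with probability at least $h^{-h}$.
We may thus fix a partition with $|\HH|\ge m/h^h$. A member of $\HH$ is determined
by the vertex set of its image, and we say that it \emph{contains} these vertices.
For $X\subseteq V(H)$, write $V_X=\bigcup_{v\in X}V_v$.

Our first claim plays the role of the fact that a $T$-free graph has a vertex of
small degree.

\begin{claim} \label{claim:stuck}
Suppose that the $(U,t)$-blow-up of $H$ contains $T$, and let $W=V(H)\setminus U$.
Then for every non-empty $\F\subseteq\HH$ there are a vertex $x\in V_U$, contained
in some member of $\F$, and a set $S\subseteq V_W$ of size at most $t$, such that
every member of $\F$ containing $x$ meets $S$.
\end{claim}

\begin{proof}
Suppose not; we will embed $T$ in $G$. Regard $T$ as a subgraph of the blow-up,
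and let $\phi$ send each vertex of the blow-up to the corresponding vertex of $H$.
Colour each edge of $T$ by a sheet that contains it, and let $T_1,\ldots,T_k$ be
the maximal monochromatic subtrees with at least one edge. Each of them lies in
one sheet, and a vertex shared by two of them lies in two sheets, and so in $U$.
As $T$ is a tree, we can order them so that, for $i\ge2$, the subtree $T_i$ meets
$T_1\cup\dots\cup T_{i-1}$ in exactly one vertex $u_i\in U$.

We embed $T_1,\ldots,T_k$ in turn, each $T_i$ by a map $f_i\circ\phi$ with
$f_i\in\F$. Such a map is injective on $T_i$, preserves its edges, and sends each
vertex $y$ into $V_{\phi(y)}$. Choose $f_1\in\F$ arbitrarily. For $i\ge2$, let
$x\in V_{u_i}$ be the image already given to $u_i$, and let $S$ be the set of
vertices of $V_W$ used so far. Then $x$ is contained in one of
$f_1,\ldots,f_{i-1}$, and $|S|\le t$. By our assumption, some $f_i\in\F$ contains
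$x$ and avoids $S$. In particular $f_i(u_i)=x$, so $f_i\circ\phi$ agrees with the
earlier maps at $u_i$.

Every other vertex $y$ of $T_i$ is sent to an unused vertex. Indeed, if
$y\notin U$ then its image is in $V_W\setminus S$. If $y\in U$ then $y$ is the
only vertex of the blow-up that $\phi$ sends to $y$, so no vertex of $V_y$ has
been used yet. After $k$ steps we have a copy of $T$ in $G$, a contradiction.
\end{proof}

Applying this claim repeatedly gives the auxiliary digraph. Its arcs need not be
edges of $G$.

\begin{claim} \label{claim:digraph}
There is a digraph $D$ on $V(G)$, with all out-degrees at most $2^ht$, such that
\begin{enumerate}[label = {\rm(\roman*)}]
  \item \label{itm:edges}
    every edge of $G$ is an arc of $D$ in at least one direction;
  \item \label{itm:cuts}
    if $f\in\HH$ and $H\setminus U$ has more than $r$ components, then $D$ has an
    arc from $f(U)$ to $f(V(H)\setminus U)$.
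\end{enumerate}
\end{claim}

\begin{proof}
A graph of minimum degree at least $t$ contains $T$, by greedy embedding. We can
therefore delete the vertices of $G$ one at a time so that each has fewer than $t$
remaining neighbours when it is deleted. Drawing arcs from each vertex to these
neighbours gives \ref{itm:edges}.

Next, fix a set $U$ as in \ref{itm:cuts}. By the definition of $r$, the
$(U,t)$-blow-up contains $T$. Start with $\F=\HH$ and repeat the following until
$\F$ is empty: take $x$ and $S$ from Claim~\ref{claim:stuck}, draw arcs from $x$
to all vertices of $S$, and delete from $\F$ all members containing $x$. When $f$
is deleted, it contains $x\in V_U$ and meets $S\subseteq V_{V(H)\setminus U}$, so
one of the new arcs is as required in \ref{itm:cuts}. No vertex is chosen as $x$
twice, so each out-degree grows by at most $t$.

Do this for every such $U$, starting afresh from $\F=\HH$ each time. There are at
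most $2^h-1$ such sets, as $U\ne V(H)$, so the final out-degrees are at most
$2^ht$.
\end{proof}

\begin{claim} \label{claim:list}
The vertices contained in any $f\in\HH$ can be listed as $x_1,\ldots,x_h$ so that
each $x_i$ with $i>r$ is an out-neighbour in $D$ of an earlier vertex of the list.
\end{claim}

\begin{proof}
Identify $H$ with its image under $f$, and consider the digraph $D[V(H)]$. Let
$W_1,\ldots,W_s$ be its source components, that is, the strongly connected
components which none of its arcs enters from outside. Put
$U=V(H)\setminus(W_1\cup\dots\cup W_s)$. By \ref{itm:edges}, no edge of $H$ joins
two different sets $W_j$, so $H\setminus U$ has at least $s$ components. There is
no arc from $U$ to $V(H)\setminus U$, so \ref{itm:cuts} implies that $s\le r$.

In a finite digraph, every vertex is reachable from a source component. So we may
list one vertex from each $W_j$ first, and then the other vertices in order of
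their distance in $D[V(H)]$ from these $s$ vertices.
\end{proof}

In a list as in Claim~\ref{claim:list} there are at most $n$ choices for each of
the first $r$ entries, and at most $h\cdot2^ht$ choices for each later entry, given
the earlier ones. Since the list determines $f$, we conclude that
\[
  m \;\le\; h^h\,|\HH| \;\le\; h^h\,(2^hht)^{h-r}\,n^r. \qedhere
\]
\end{proof}

\section{Conclusion} \label{sec:conc}

Theorem~\ref{thm:explicit} gives $\Ex(n,H,T)=O_h(t^{h-r}n^r)$, and the power of
$t$ here cannot be lowered in general. To see this, let $T$ be the star on $t>h$
vertices. If an edge of $H$ joins $U$ to its complement then the $(U,t)$-blow-up
contains $T$, so $r$ is the number of components of $H$. For $n\ge ht$, the
disjoint union of $\lfloor n/(t-1)\rfloor$ cliques of order $t-1$ is $T$-free, and
placing the components of $H$ in different cliques gives
$\Omega_h((n/t)^r\,t^h)$ copies of $H$.

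Our argument is too crude to determine the leading constant. When $H$ is a clique,
Alon and Shikhelman \cite{alon-shikhelman} asked whether a disjoint union of
cliques is extremal; see Chase \cite{chase} for the case where $T$ is a star, and
Zhao and Peng \cite{zhao-peng} for recent progress on general trees. It would be
interesting to know whether $\Ex(n,H,T)/n^{r(H,T)}$ converges for every tree $T$
and every $T$-free graph $H$.

\end{document}
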